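\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corintro}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\cC{\mathcal C}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cL{\mathcal L}
\def\dO{\dot{\mathcal O}}\def\dm{\dot{\mathfrak o}}\def\fb{\mathfrak b}
\def\I{\operatorname{I}}
\renewcommand\preceq{\preccurlyeq}\renewcommand\succeq{\succcurlyeq}
\renewcommand\le{\leqslant}\renewcommand\ge{\geqslant}

\begin{document}
\title{Convex differential systems over maximal Hardy fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a convex semialgebraic system of differential equations and inequalities over a Hardy field has a solution in arbitrary germs, oscillating or not, then it has a solution in every maximal Hardy field extension. We also show that convexity is necessary.
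\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Bourbaki \cite{Bou} isolated the notion of a \emph{Hardy field} from the work of du~Bois-Reymond and Hardy on rates of growth. It is a field of germs at $+\infty$ of real-valued functions that is closed under differentiation. A Hardy field is \emph{d-maximal} if it has no proper differentially algebraic Hardy field extension; in particular, maximal Hardy fields are d-maximal. Aschenbrenner, van den Dries, and van der Hoeven \cite{main} proved that the d-maximal Hardy fields are the Hardy fields that contain $\R$ and are elementarily equivalent to the differential field $\T$ of transseries.

Their theorem can be expressed as a transfer principle. Let $H$ be a Hardy field, let $Y=(Y_1,\dots,Y_m)$, and consider a system
\begin{equation}\tag{$*$}
P_i(Y)\ \varrho_i\ Q_i(Y)\qquad(i=1,\dots,l)
\end{equation}
with differential polynomials $P_i$, $Q_i$ over $H$ and each $\varrho_i$ among $=$, $\ne$, $\le$, $<$, $\preceq$, $\prec$. If $(*)$ is solvable in some Hardy field extension of $H$, then it is solvable in every d-maximal one \cite[Corollary~2, Theorem~12.3]{main}.

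This requires a solution that is already known to lie in a Hardy field. The solutions met in analysis rarely come with such a guarantee, and a nonexistence theorem has to exclude all solutions. We remove the requirement for all unknowns that enter convexly. A \emph{convex family} is a semialgebraic set $S\subseteq\R^m\times\R^N$ whose sections $\{w:(c,w)\in S\}$, $c\in\R^m$, are convex. They need not be open or closed. For tuples of germs, $(y,w)\in S$ means that $(y(t),w(t))\in S$ eventually. Our main result is the following, where $N=n(r+1)$.

\begin{theoremA}
Let $S\subseteq\R^m\times\R^N$ be a convex family. Suppose $y$ is a solution of $(*)$ in a Hardy field extension of $H$, and $z$ is an $n$-tuple of germs of arbitrary $C^r$-functions with
\begin{equation}\tag{$**$}
(y,z,z',\dots,z^{(r)})\in S .
\end{equation}
Then every d-maximal Hardy field $M\supseteq H$ contains tuples $y$, $z$ satisfying $(*)$ and $(**)$.
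\end{theoremA}

\noindent
The transfer principle above is the case $n=0$. Coefficients from $H$ enter $(**)$ through equations $Y_i=f_i$. Thus Theorem~A applies to each of the following, and to any finite conjunction of them:
\begin{itemize}
\item matrix Riccati inequalities $Z'+Z^2+F\le0$, for symmetric matrices with the semidefinite ordering, and other differential matrix inequalities convex in~$Z$;
\item Emden--Fowler inequalities $Z>0$, $Z^{(r)}+fZ^p\le0$, with $f\ge0$ and rational $p\ge1$;
\item linear control systems with convex semialgebraic constraints on state and control, and a bound from $H$ on the integral of a convex semialgebraic cost.
\end{itemize}
No other closed connected constraint can be allowed:

\begin{theoremB}
Let $X\subseteq\R^n$ be semialgebraic, closed, connected, and not convex. Then the condition $Z\in X$, together with suitable linear differential equations and inequalities over $\R(x)$, has a $C^\infty$-solution but no solution in a Hardy field.
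\end{theoremB}

\subsection*{Consequences of the main result}
Call the system $(*)$, $(**)$ \emph{solvable} if it has a solution $(y,z)$ as in the hypothesis of Theorem~A. The characterization of d-maximality in \cite{main} takes a stronger form:

\begin{corintro}\label{c1}
A Hardy field $H$ is d-maximal iff $H\supseteq\R$ and every solvable system $(*)$, $(**)$ over $H$ has a solution in $H$.
\end{corintro}

\noindent
Solvability quantifies over all $C^r$-functions, and yet:

\begin{corintro}\label{c2}
A system $(*)$, $(**)$ defined over $\Q$ is solvable iff it has a solution in $\T$, and there is an algorithm that decides whether this is so.
\end{corintro}

\begin{corintro}\label{c3}
Given $(*)$, $(**)$ over $H$ and $d\le m$, the set of $c\in\R^d$ for which the system is solvable with $(y_1,\dots,y_d)=c$ is semialgebraic.
\end{corintro}

\noindent
All germs can also be averaged at once, compatibly with differentiation and with Jensen's inequality. Let $\cC^{<\infty}$ be the ring of germs that are eventually $C^r$ for each $r$.

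\begin{corintro}\label{c4}
For each d-maximal Hardy field $M$ there are an elementary extension $M^*$ and an $M$-linear map $\pi\colon\cC^{<\infty}\to M^*$ such that $\pi(1)=1$, $\pi(f')=\pi(f)'$, and
$$(y,w)\in S\ \Longrightarrow\ \big(y,\pi(w_1),\dots,\pi(w_N)\big)\in S(M^*)$$
for all convex families $S$, all $y\in M^m$, and all $w\in(\cC^{<\infty})^N$.
\end{corintro}

\subsection*{Synopsis of the proof}
Let $s$ list $1$ and the derivatives of $z$. We measure $s$ against a Hardy field $K$ by the module $J$ of those $\xi\in K^k$ for which $\xi\cdot s$ is integrable. In Section~\ref{s2} we construct Hardy field weights on the borderline of integrability for any given germ. These let us arrange that on each line, $J$ is determined up to arbitrarily slowly growing factors.

A curved constraint requires the same precision in all directions simultaneously. We achieve this in Section~\ref{s3} by intersecting $J$ with its conjugates in an elementary extension.

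In coordinates adapted to $J$, the linear differential relations of $s$ then reduce to a system with constant coefficients in a very slow variable $\tau$. We are free to make $\tau$ infinitesimal, and then solving the reduced system is a local problem. A separation argument in Section~\ref{s5} gives either a local solution inside the convex set, which lifts by Section~\ref{s4}, or an identity that is refuted by integration by parts.

\subsection*{Previous work}
We use the main theorem of \cite{main} and the book [ADH] throughout, and we do not reprove them. The elementary equivalence of maximal Hardy fields was strengthened to back-and-forth equivalence in \cite{gaps}; see \cite{analytic} for the analytic case. Those results concern germs that lie in Hardy fields from the start. The classical prototype of Theorem~A is that non-oscillating solutions of $Y''+fY=0$, $f\in H$, lie in Hardy field extensions of $H$; see \cite[Theorem~16.7]{Bosh} and \cite[Corollary~2]{Ros}. Arbitrary solutions of linear equations over $H$ are described in \cite{main,second}.

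The recursion in Section~\ref{s2} comes from [ADH, 16.1]. Building a germ from a high iterated logarithmic derivative is an idea of Sj\"odin \cite{Sj}, developed in \cite{gaps}. The freedom in integrating at a gap is from \cite{AvdD}, and Section~\ref{s4} adapts an argument of Ingleton \cite{Ing}.

\subsection*{Notations and conventions}
These are as in [ADH] and \cite{main}. Thus $f^\dagger=f'/f$, and $\preceq$, $\prec$ correspond to $O$, $o$. We let $\cC$ be the ring of continuous germs at $+\infty$. An integral $\int f$ is taken over some halfline, and $f$ is \emph{integrable} if $\int|f|<\infty$. A germ is \emph{$H$-hardian} if it lies in a Hardy field extension of $H$. An $H$-field $K$ has constant field $C$, valuation ring $\cO=\cO_K$, and value group $\Gamma$. For a semialgebraic set $X$ and a real closed field $F$ containing its parameters, $X(F)$ is the corresponding set over $F$.

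\section{Preliminaries}

\subsection*{Closed $H$-fields}
An $H$-field is \emph{closed} if it is Liouville closed, $\omega$-free, and newtonian. \emph{In this subsection $K$ is a closed $H$-field. Here and later, $h$ ranges over $K^{>C}$.} We write $\log h$ for an element of $K$ with derivative $h^\dagger$, so $(\log h)^\dagger\prec h^\dagger$. For $g\neq0$ in a pre-$H$-field extension of $K$,
\begin{equation}\label{dag}
g^\dagger\prec h^\dagger\ \Longrightarrow\ 1/h\prec g\prec h\ \Longrightarrow\ g^\dagger\preceq h^\dagger .
\end{equation}
The positive elements of $\I(K)=\{f:f\preceq g'\text{ for some }g\prec1\}$ are the elements $h^\dagger/h=-(1/h)'$. The other positive elements of $K$ are the $h'$. Hence
\begin{equation}\label{nogap}
\text{no $g\in K$ satisfies $h^\dagger/h^2\prec g\prec h'$ for all $h$.}
\end{equation}
We use the following known results.
\begin{enumerate}
\item[(F1)] Every pre-$H$-field extends to a closed $H$-field, and the theory of closed $H$-fields is model complete. Two closed $H$-fields are elementarily equivalent over any common $\omega$-free $H$-subfield [ADH, 14.5.11, 16.2.5, 16.0.1, 16.3.19].
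\item[(F2)] Over $L=K[i]$, each linear differential operator of positive order is surjective and is a product of operators of order $1$. For $f\in\I(L)$ there is $w\sim1$ in $L$ with $w^\dagger=f$. See [ADH, 14.5.7, 14.5.3, 5.8.9] and \cite[Proposition~1.7.28]{norm}.
\item[(F3)] $K$ has a spherically complete immediate $H$-field extension [ADH, 11.4, 10.5.8].
\item[(F4)] If $v\gamma$ is a gap in an $H$-field, then some $H$-field extension contains $\tau\prec1$ with $\tau'=\gamma$ [ADH, 10.2.1, 10.5.10].
\item[(F5)] There are a decreasing coinitial sequence $(\ell_\rho)$ in $K^{>C}$ and a pc-sequence $(\omega_\rho)$ in $K$ with $\omega_{\rho+1}-\omega_\rho\sim(\ell_{\rho+1}^\dagger)^2$, such that an immediate $H$-field extension of $K$ is $\omega$-free iff it contains no pseudolimit of $(\omega_\rho)$ [ADH, 11.5, 11.7].
\end{enumerate}

\begin{lemma}\label{stable}
Let $b\notin K$ lie in a pre-$H$-field extension of $K$, with $v(b-K)$ having no largest element, and let $P\in K\{Y\}^{\ne}$. Then there are $a\in K$, $\mathfrak m\in K^>$, and an active $\phi\in K^>$ such that $b-a\prec\mathfrak m$, $P(a)\ne0$, and $P^\phi_{+a,\times\mathfrak m}=P(a)(1+G)$, where all coefficients of $G$ are $\prec1$.
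\end{lemma}
\begin{proof}
By [ADH, 14.5.2], $K$ has no proper immediate d-algebraic asymptotic extension. So $P\notin Z(K,b)$ by [ADH, 11.4.8]. This gives $a$, $\mathfrak m$ with $b-a\prec\mathfrak m$ and $\operatorname{ndeg}P_{+a,\times\mathfrak m}=0$, which is the claim.
\end{proof}

\subsection*{Hardy fields}
Let $H$ be a Hardy field.
\begin{enumerate}
\item[(H1)] $H$ is d-maximal iff it contains $\R$ and is a closed $H$-field. Any two d-maximal Hardy field extensions of $H$ are elementarily equivalent over $H$ \cite[Theorems~11.19, 12.3]{main}.
\item[(H2)] If $A<B$ are countable subsets of $H$, then $A<f<B$ for some $H$-hardian $f$ \cite[Theorem~A]{gaps}.
\item[(H3)] If $H$ is countable, then each germ in $\cC$ is bounded above by an $H$-hardian germ; see \cite[Theorem~5.1]{gaps} and \cite[Section~2]{analytic}.
\end{enumerate}
If $H$ is real closed, then by quantifier elimination a formula of ordered rings holds of a tuple $f$ in $H$ iff it eventually holds of $f(t)$ in $\R$.

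\section{Critical Weights}\label{s2}

\noindent
This section proves the following.

\begin{prop}\label{critical}
Let $H$ be a countable Hardy field, and let $s,\Phi\in\cC$ with $s\ge0$, $s\neq0$, and $\Phi(t)\to+\infty$. Then there is an $H$-hardian $u>0$ with $\int us=\infty$ and $\int us/\Phi<\infty$.
\end{prop}

\subsection*{The cut determined by $s$}
By (H3) we may assume that $gs$ is integrable for some but not all $g\in H^>$. Expand a d-maximal extension of $H$ by the set of $g$ with $gs$ integrable. Let $(K,J)$ be a countable elementary substructure of this expansion with $H\subseteq K$. By (H2) there is a $K$-hardian $f_0$ with $J<f_0<K^>\setminus J$.

Suppose $f_i\notin K$ has been defined and its cut in $K$ is definable in $(K,J)$. If $v(f_i-K)$ has no largest element, we stop. Otherwise we choose $b_i\in K$ maximizing $v(f_i-b_i)$, and $\sigma_i=\pm1$, and put
$$y_i:=\sigma_i(f_i-b_i)>0,\qquad f_{i+1}:=y_i^\dagger .$$
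Then $vy_i\notin\Gamma$. Indeed, otherwise $(f_i-b_i)/g$ tends to a real number outside $C$, for some $g\in K^>$. Then $\{c\in C:b_i+cg<f_i\}$ is definable, nonempty, bounded above, and has no supremum in $C$. This is impossible, since $(K,J)$ has an elementary extension with constant field $\R$.

Hence $K^>$ is the union of
$$A_i:=\{g\in K^>:g\prec y_i\},\qquad B_i:=\{g\in K^>:g\succ y_i\},$$
and $g^\dagger<f_{i+1}$ for $g\in A_i$, while $g^\dagger>f_{i+1}$ for $g\in B_i$. So $f_{i+1}\notin K$, its cut is definable, and the recursion continues. We take $b_0=0$, so $A_0=J\cap K^>$.

By induction, $B_i\ne\emptyset$. For $i\ge1$, the element $y_i$ is the logarithmic derivative of an element $\not\asymp1$. So it is not integrable, and $A_i$ contains all positive integrable elements of $K$. In any Hardy field,
\begin{equation}\label{basic}
\text{if $g$ is not integrable and $y\succ g$, then $(y/g)^\dagger\prec y$,}
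\end{equation}
because $(g/y)'$ is integrable and hence $\prec g$.

\begin{lemma}
Suppose the recursion never stops, and $i\ge1$. Then $A_i$ has a non-integrable element, and $y_{i+1}\prec y_i$.
\end{lemma}
\begin{proof}
If $A_i$ has no such element, then $h^\dagger/h\prec y_i\prec h^\dagger$ for all $h$. The choice of $b_{i+1}$ and \eqref{dag} give $y_{i+1}\preceq(y_i/h^\dagger)^\dagger\preceq h^\dagger$ for all $h$. Take $g\in K^>$ with $g^\dagger=b_{i+1}$. Then $1/h\prec y_i/g\prec h$ for all $h$, which contradicts \eqref{nogap}. Finally, for non-integrable $g\in A_i$ we have $y_{i+1}\preceq(y_i/g)^\dagger\prec y_i$ by \eqref{basic}.
\end{proof}

\noindent
This leaves three cases.
\begin{enumerate}
\item[I.] The recursion stops at some $f_r$, $r\ge1$.
\item[II.] It never stops, and $A_{i+1}\subsetneq A_i$ for all $i\ge1$.
\item[III.] It never stops, and there is a least $j\ge1$ with $A_{j+1}=A_j$.
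\end{enumerate}
In Case III fix a non-integrable $\beta\in K^>$ that is $\prec$ some element of $A_j$. Since $y_{j+1}\preceq(y_j/\beta)^\dagger\prec y_j$, we may take $b_{j+1}=\beta^\dagger$ and $\sigma_{j+1}=1$. The cut of $f_{i+1}$ depends only on $A_i$. So we can arrange that $b_i=\beta^\dagger$, $\sigma_i=1$, and $A_i=A_j$ for all $i>j$.

\subsection*{Controls}
A \emph{depth} is the number $r$ of Case I, any $r\ge1$ in Case II, and any $r>j$ in Case III. A \emph{control} is a continuous function $c$ on a halfline. Given a depth $r$ and positive initial values, it determines positive functions $w_{r-1},\dots,w_0$ on that halfline by
$$w_{r-1}^\dagger=c,\qquad w_{i-1}^\dagger=b_i+\sigma_iw_i\quad(1\le i<r).$$
In Case III we replace the first equation by $w_{r-1}^\dagger=\min(c,\,b_r+w_{r-1}/2)$. In Cases II and III we also define $w_r$ by $w_{r-1}^\dagger=b_r+\sigma_rw_r$.

We call $w_0$ the \emph{output}. With $\epsilon:=\sigma_1\cdots\sigma_{r-1}$, comparison for first-order equations shows that $w_0$ increases with $\epsilon c$. Call $c\in K$ \emph{low} at depth $r$ if $\epsilon(c-f_r)<0$, and \emph{high} otherwise.

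\begin{lemma}\label{low}
Suppose the germ of the control $c$ lies in $K$. In Case III assume also that $p:=c-b_r$ is positive and $\succ\beta$. Then $w_{r-1}^\dagger=c$ eventually, and $w_0s$ is integrable iff $c$ is low.
\end{lemma}
\begin{proof}
In Case III, if $w_{r-1}<2p$ eventually, then $(\beta/w_{r-1})'=-\beta/2$ eventually. This is impossible, as $\int\beta=\infty$. At late times where $w_{r-1}\ge2p$, we have $(w_{r-1}/p)^\dagger=p-(p/\beta)^\dagger>0$ by \eqref{basic}. So $w_{r-1}\ge 2p$ persists, which proves the first claim.

Call $w_i$ small if it is eventually below an element of $A_i$, and large if it is eventually above an element of $B_i$. Then $w_{r-1}$ is small if $c<f_r$, and large otherwise. By integration, each of these properties passes from $w_i$ to $w_{i-1}$ if $\sigma_i=1$, and turns into the other if $\sigma_i=-1$.
\end{proof}

\noindent
For each $n$ we now choose a depth $r_n$, an element $\tau_n\in K^{>C}$, a high element $U_n$, and low elements $V_n$, $W_n$. Fix an increasing $C^\infty$-function $\alpha$ on $\R$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Stage $n$ of the construction uses a control
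\begin{equation}\label{control}
c\ =\ V_n+\alpha(\tau_n-T)(U_n-V_n)+\alpha(\tau_n-\tilde T)(W_n-U_n),\qquad T\le\tilde T\text{ in }\R .
\end{equation}
At each time, this is a convex combination of $U_n$, $V_n$, $W_n$.

\subsection*{The data in Case I}
Put $r_n:=r$, and enumerate $K\{Y\}^{\neq}$ as $P_0,P_1,\dots$. Lemma~\ref{stable} for $f_r$ and $P_0\cdots P_n$ gives $a$, $\mathfrak m$, $\phi$. Put $I_n:=[a-\mathfrak m,a+\mathfrak m]$ and take $\tau_n$ with $\tau_n'=\phi$. Choose a high $U_n\in I_n$ and a low $V_n\in I_0\cap\dots\cap I_n$, and put $W_n:=V_{n+1}$.

For $c$ as in \eqref{control}, each derivative of $(c-a)/\mathfrak m$ with respect to $\phi^{-1}\partial$ is bounded on a halfline, uniformly in $T$, $\tilde T$. Hence
\begin{equation}\label{nonzero}
\text{$(P_0\cdots P_n)(c)$ has no zero on some halfline independent of $T$, $\tilde T$.}
\end{equation}

\subsection*{The data in Cases II and III}
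A \emph{box} of depth $r$ consists of non-integrable $a_i\in A_i$ and elements $\bar a_i\in B_i$, for $1\le i\le r$, such that
\begin{equation}\label{box}
a_i^\dagger+\tfrac12a_{i+1}\ \le\ b_{i+1}+\sigma_{i+1}y\ \le\ \bar a_i^\dagger-\tfrac12a_{i+1}\qquad(i<r,\ a_{i+1}\le y\le\bar a_{i+1}).
\end{equation}
In Case III we also require $a_i\succ\beta$ for $i\ge j$. Since $a_i^\dagger<f_{i+1}<\bar a_i^\dagger$, condition \eqref{box} holds once $a_{i+1}$ is large enough in $A_{i+1}$ and $\bar a_{i+1}$ is small enough in $B_{i+1}$.

We say that $w$ \emph{is in the box} at a given time if $a_i\le w_i\le\bar a_i$ for $1\le i\le r$ and, in Case III,
\begin{equation}\label{extra}
w_{r-1}\ge2a_r,\qquad w_{i+1}\le w_i/2\quad(j\le i<r).
\end{equation}

\begin{lemma}\label{stay}
\textup{(i)} If $a_r\le w_r\le\bar a_r$ eventually, then $a_i\le w_i\le\bar a_i$ eventually for $1\le i\le r$.

\textup{(ii)} Let $t$ be sufficiently large, depending only on the box. If $w$ is in the box at time $t$ and $a_r\le\sigma_r(c-b_r)\le\bar a_r$ on $[t,\infty)$, then $w$ stays in the box.
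\end{lemma}
\begin{proof}
As long as $a_{i+1}\le w_{i+1}\le\bar a_{i+1}$, both $w_i/a_i$ and $\bar a_i/w_i$ have logarithmic derivative at least $a_{i+1}/2$, which is not integrable. This gives (i), and also (ii) in Case II.

In Case III we have $w_r=\min(c-b_r,w_{r-1}/2)$. Where $w_{r-1}\ge2a_r$ we get $a_r\le w_r\le\bar a_r$ and $(w_{r-1}/a_r)^\dagger\ge a_r-(a_r/\beta)^\dagger>0$. So the first inequality in \eqref{extra} persists. The others persist by downward induction, since
\begin{equation}\label{ratio}
(w_{i+1}/w_i)^\dagger\ =\ w_{i+2}-w_{i+1}\ \le\ -w_{i+1}/2\qquad(j\le i\le r-2).
\end{equation}
This proves (ii) in Case III.
\end{proof}

\noindent
Let $r_0$ be the least depth and $r_n:=r_0+n$. Since $K$ is countable, we can choose for each $n$ a box of depth $r_n$ so that, for fixed $i$, the $a_i$ increase cofinally in $A_i$ and the $\bar a_i$ decrease coinitially in $B_i$. Take any $\tau_n\in K^{>C}$. With $r=r_n$, let $V_n$ be the low one and $U_n$ the high one of $b_r+\sigma_ra_r$ and $b_r+\sigma_r\bar a_r$, formed in the $n$th box.

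Take $q\in K^>$ with $q^\dagger=V_{n+1}$, and put $W_n:=b_r+\sigma_rq$. Then $W_n$ is low at depth $r$, because $V_{n+1}$ is low at depth $r+1$. By \eqref{box} for the next box, $a_r\le q\le\bar a_r$. So Lemma~\ref{stay}(ii) applies to the controls \eqref{control}.

Under such a control, $w_r=q$ eventually. We then put $w_{r+1}:=\sigma_{r+1}(V_{n+1}-b_{r+1})$; in Case III this equals $(q/\beta)^\dagger\prec q$. Thus $w$ eventually solves the system of depth $r+1$ with control $V_{n+1}$. If $w$ stays in the $n$th box, then by Lemma~\ref{stay}(i) it is eventually in the next box.

\begin{proof}[Proof of Proposition~\ref{critical}]
We construct times $t_n$ and functions $u_n$. Before stage $n$ we have a function $u_{n-1}$ that is eventually an output of the control $V_n$ at depth $r_n$. In Cases II and III, the corresponding $w$ is eventually in the $n$th box. For $n=0$ any output of $V_0$ will do, by Lemmas~\ref{low} and~\ref{stay}(i).

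Choose $t_n$, exceeding $t_{n-1}+1$ if $n\ge1$, so large that on $[t_n-1,\infty)$:
\begin{itemize}
\item the properties just stated hold, and $\Phi\ge2^n$;
\item \eqref{nonzero} or Lemma~\ref{stay}(ii) applies, and $\tau_n$ is increasing;
\item the finitely many germs used at stage $n$ are of class $C^{n+r_n}$, and the inequalities between them hold pointwise.
\end{itemize}
By Lemma~\ref{low} we can also arrange that $\int_{t_n}^\infty u_{n-1}s\le\frac12$.

For $\tilde T\ge T\ge\tau_n(t_n+1)$, continue $u_{n-1}$ from time $t_n$ with the control \eqref{control}. Let $\mu(T,\tilde T)$ be the integral over $[t_n,\infty)$ of $s$ times the output. It is finite by Lemma~\ref{low}.

The outputs for $\tilde T=T$ are dominated by the output of whichever of $V_n$, $W_n$ is nearer to $f_{r_n}$. By dominated convergence we can therefore fix $T$ with $\mu(T,T)<1$. The output increases with $\tilde T$, so $\mu(T,\tilde T)$ is continuous in $\tilde T$. It tends to $\infty$ with $\tilde T$, because $U_n$ is high. Choose $\tilde T$ with $\mu(T,\tilde T)=1$, and let $u_n$ be the resulting function.

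Let $u$ equal $u_n$ on $[t_n,t_{n+1}]$. Then $\frac12\le\int_{t_n}^{t_{n+1}}us\le1$. Hence $\int us=\infty$ and $\int us/\Phi<\infty$. Moreover $u\in\cC^{<\infty}$. It remains to show that $u$ is $K$-hardian.

In Case I, the glued control $c$ lies in $\cC^{<\infty}$, and $P(c)$ is a unit for all $P\in K\{Y\}^{\ne}$, by \eqref{nonzero}. So $c$ is $K$-hardian. Then so is $u$, which arises from $c$ by successive exponential integrations.

In Cases II and III we obtain germs $w_0=u,w_1,w_2,\dots$ in $\cC^{<\infty}$ with $w_i^\dagger=b_{i+1}+\sigma_{i+1}w_{i+1}$. For $i\ge1$ we have $A_i\prec w_i\prec B_i$ and $w_{i+1}\prec w_i$. The latter is clear if $A_{i+1}\ne A_i$, and follows from \eqref{ratio} otherwise.

Consider a product $g\prod w_i^{n_i}$ with $g\in K^>$ and integers $n_i$, not all zero, and let $i$ be least with $n_i\ne0$. Its logarithmic derivative has the form $a+(n_i\sigma_{i+1}+o(1))w_{i+1}$ with $a\in K$. As $a\prec w_{i+1}$ or $a\succ w_{i+1}$, this has eventually constant sign and is not integrable. So the product tends to $0$ or to $\infty$. Thus every nonzero polynomial over $K$ in the $w_i$ has a unique dominant term, and its value is a unit of $\cC^{<\infty}$. Hence $K(w_0,w_1,\dots)$ is a Hardy field.
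\end{proof}

\section{Tight Modules}\label{s3}

\noindent
\emph{In this section $K$ is a closed $H$-field.} A \emph{lattice} in a subspace $W$ of $K^k$ is the $\cO$-span of a basis of $W$. The sum and the intersection of two lattices in $W$ are lattices, and a lattice meets each subspace in a lattice.

An $\cO$-module $J\subseteq K^k$ is \emph{tight on $W$} if for every $h$ there is a lattice $\cL$ in $W$ with $\cL\subseteq J\cap W\subseteq h\cL$. This property passes to subspaces of $W$, and to the sum and the intersection of two such submodules of $W$. An $\cO$-module $A\subseteq K$ is tight (on $K$) iff for every $h$ there is $a\in A$ with $ha\notin A$.

Fix a left submodule $\cR$ of $K[\partial]^k$, necessarily finitely generated, and a semialgebraic convex cone $\Pi\subseteq K^k$ containing $0$. Over extensions of $K$ we use the module generated by $\cR$ and the cone given by the same formula. The adjoint of $Q\in K[\partial]^k$ is taken componentwise, with $(\sum a_n\partial^n)^*=\sum(-\partial)^na_n$.

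A \emph{certificate} for $J$ is an identity
\begin{equation}\label{cert}
Q^*\ =\ \xi+\zeta+\sum_{n=0}^{d}e_n\big((\tau')^{-1}\partial\big)^n
\end{equation}
with $Q\in\cR$, $\tau\in K^{>C}$, $\xi\in\Pi\setminus J$, $\zeta\in\Pi$, and $e_0,\dots,e_d\in J$. We call $(K,J)$ \emph{admissible} if $J$ is tight on every line and has no certificate. Admissibility is expressed by a set of first-order sentences over $K$.

\begin{prop}\label{tight}
If $(K,J)$ is admissible, then there is an admissible $(K^+,J^+)$ such that $K^+$ is an elementary extension of $K$ and $J^+$ is tight on $(K^+)^k$.
\end{prop}

\noindent
The proof needs two lemmas. The \emph{ball} with center $c$ and radius $\rho\neq0$ is $\{b:b-c\preceq\rho\}$.

\begin{lemma}\label{type}
Let a chain of balls in $K$ have empty intersection. Suppose there is $h_0\in K^{>C}$ such that whenever $\rho$ is the radius of one of them, so is $\rho/h_0$. Then all elements $b$ of elementary extensions of $K$ that lie in all these balls have the same type over $K$.
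\end{lemma}
\begin{proof}
For $a\in K$, the value $v(b-a)$ does not depend on $b$, and $b-a_1\preceq(b-a)/h_0$ for some $a_1\in K$. Let $P\in K\{Y\}^{\ne}$ have order $r$, and take $a$, $\mathfrak m$, $\phi$ as in Lemma~\ref{stable}. Take $a_1\in K$ with $b-a_1\preceq\mathfrak m/h_0^{r+1}$.

The derivation $\phi^{-1}\partial$ preserves the valuation ring. So with respect to it, the derivatives of order $\le r$ of $(b-a_1)/\mathfrak m$ are $\preceq1/h_0$, and those of $(b-a)/\mathfrak m$ are $\preceq1$. Hence $P(a_1)\sim P(a)$ and $P(b)-P(a_1)\preceq P(a_1)/h_0$.

It follows that $K\langle b\rangle$ is an immediate $H$-field extension of $K$ whose isomorphism type does not depend on $b$. It also follows that for each $g\in K\langle b\rangle$ there is $g_0\in K$ with $g-g_0\preceq g/h_0$. By (F1) it now suffices to show that $K\langle b\rangle$ is $\omega$-free.

Suppose $f\in K\langle b\rangle$ is a pseudolimit of $(\omega_\rho)$. Take $\rho$ so large that $\ell:=\ell_{\rho+1}$ satisfies $\ell^2\prec h_0$ and $g:=f-\omega_\rho\asymp(\ell^\dagger)^2$. Then $g-g_0\prec(\ell^\dagger/\ell)^2\prec(h^\dagger)^2$ for all $h$. So $\omega_\rho+g_0\in K$ is also a pseudolimit, which contradicts (F5).
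\end{proof}

\noindent
For a subspace $W$ and $\eta\notin W$, put $J_W:=J\cap W$ and
$$A(J)\ :=\ \{a\in K:\ a(\eta-w)\in J\text{ for some }w\in W\}.$$

\begin{lemma}\label{quot}
If $J$ is tight on $W$ and $A(J)$ is tight, then $J$ is tight on $W+K\eta$.
\end{lemma}
\begin{proof}
Given $h$, take a lattice $\cL$ with $\cL\subseteq J_W\subseteq h\cL$, and $a$, $w$ with $a(\eta-w)\in J$ and $ha\notin A(J)$. Then $\cL_1:=\cL+\cO a(\eta-w)\subseteq J$. Suppose $b(\eta-w)+w_1\in J$ with $w_1\in W$. Then $b\prec ha$, so $w_1\in hJ_W\subseteq h^2\cL$. Thus $J\cap(W+K\eta)\subseteq h^2\cL_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tight}]
Suppose $J$ is tight on $W$ and $\eta\notin W$. By induction on $\dim W$, it suffices to achieve tightness on the span of $W$ and $\eta$. By Lemma~\ref{quot} we may assume that $A:=A(J)$ is not tight. Then $h_0A=A\neq\{0\}$ for some $h_0\in K^{>C}$.

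For nonzero $a\in A$, the set $B_a:=\{w\in W:a(\eta-w)\in J\}$ is a coset of $a^{-1}J_W$. These cosets form a chain. They have no common point $w$, since $J$ is tight on the line $K(\eta-w)$.

Fix a basis of $W$ whose lattice $\cL$ satisfies $\cL\subseteq J_W\subseteq h_0\cL$. For each coordinate function $\lambda$ of this basis, $\lambda(B_a)$ lies in a unique ball $\fb_a$ of radius $h_0/a$. Suppose that for each $\lambda$ the balls $\fb_a$ had a common point. Then the vector with these coordinates would lie in $B_{h_0a}+a^{-1}\cL\subseteq B_a$ for all $a$. Hence we can fix $\lambda$ with $\bigcap_a\fb_a=\emptyset$.

Take an elementary extension $(K^+,J_1)$ of $(K,J)$ that is $|K|^+$-saturated and whose underlying $H$-field is strongly $|K|^+$-homogeneous. We now read $W$, $\cL$, $B_a$, $\fb_a$ in this extension. Take a positive $a\in A(J_1)$ with $a\succ A$, put $a_1:=h_0a$, and take $w_1\in B_{a_1}$.

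The elements $b_\pm:=\lambda(w_1)\pm h_0/a$ lie in $\fb_a$, and hence in all the original balls. Also $b_-<\fb_{a_1}<b_+$. By Lemma~\ref{type}, some automorphism $\sigma$ of the $H$-field $K^+$ over $K$ sends $b_-$ to $b_+$. Then the balls $\fb_{a_1}$ and $\sigma\fb_{a_1}$ are disjoint. With $a_0:=\min(a_1,\sigma a_1)$ and $\theta:=\sigma w_1-w_1$, this gives $a_0\lambda(\theta)\succ h_0$. Therefore
$$a_0\theta\ \notin\ D:=(J_1)_W+(\sigma J_1)_W,\qquad\text{since }D\subseteq h_0\cL .$$

Put $J^+:=J_1\cap\sigma J_1$. It is tight on $W$ and on every line. A certificate for $J^+$ would be one for $J_1$ or for $\sigma J_1$, and $\sigma$ preserves $\cR$ and $\Pi$. So $(K^+,J^+)$ is admissible.

For $b\preceq a_0$ we have $b(\eta-w_1)\in J_1$ and $b(\eta-\sigma w_1)\in\sigma J_1$. For such $b$ it follows that $b\in A(J^+)$ iff $b\theta\in D$. Both conditions fail for $b=a_0$, so $A(J^+)=\{b:b\theta\in D\}$. This module is tight, because $D$ is tight on $W$ and $\theta\ne0$. Now apply Lemma~\ref{quot} to $J^+$.
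\end{proof}

\section{Lifting Solutions}\label{s4}

\noindent
\emph{In this section $K\subseteq E$ are closed $H$-fields, $E$ is $\aleph_1$-saturated, and $\gamma\in E^>$ satisfies}
\begin{equation}\label{gamma}
h^\dagger/h\ \prec\ \gamma\ \prec\ h^\dagger\qquad\text{for all }h\in K^{>C}.
\end{equation}
Put $\delta:=\gamma^{-1}\partial$. We coarsen the valuation of $E$, with valuation ring, maximal ideal, and residue field
$$\dO:=\{f:f\preceq h\text{ for all }h\},\qquad\dm:=\{f:f\preceq1/h\text{ for some }h\},\qquad\dot E:=\dO/\dm .$$
By \eqref{gamma}, $f\preceq h$ implies $\delta f\preceq h^2$, and $f\preceq h^{-2}$ implies $\delta f\preceq h^{-1}$. So $\delta$ preserves $\dO$ and $\dm$, and it acts on $\dot E$. The same holds for $L:=E[i]$, with $\dO_L$, $\dm_L$, $\dot L$.

\begin{lemma}\label{first}
For $b,f\in L$ there is $y\in f\dO_L$ with $\delta y-by=f$.
\end{lemma}
\begin{proof}
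Substituting $fy$ for $y$ and changing $b$, we reduce to $f=1$. Take any solution $y$, using (F2), and suppose $y\notin\dO_L$. Then $y\succ h$ for some $h$, so $y^\dagger\succeq h^\dagger\succ\gamma$ and $\gamma/y\prec(1/y)'$. By (F2) there is $w\sim1$ with $w^\dagger=\gamma/y$, and then $w-1\prec1/y$. Now $y/w$ solves the homogeneous equation, so $y-y/w\prec1$ is a solution as required.
\end{proof}

\begin{prop}\label{lift}
Let $N$ be a finitely generated $\dO[\delta]$-module that is torsion-free over $\dO$. Then each $\dO[\delta]$-linear map $N\to\dot E$ lifts to an $\dO[\delta]$-linear map $N\to\dO$.
\end{prop}
\begin{proof}
By extending scalars and taking real parts, it suffices to prove this over $L$. We drop the subscript $L$. Call an $\dO$-module \emph{tame} if it is torsion-free and countably generated. A submodule of a tame module with torsion-free quotient is tame, since it meets each finitely generated submodule in a direct summand.

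\emph{Step 1: $\operatorname{Ext}^1_{\dO}(N,\dm)=0$ for tame $N$.} Such $N$ is the union of an increasing sequence of submodules with tame successive quotients of rank at most $1$. So we may assume $N=\bigcup_n\dO x_n$ with $x_0=a_nx_n\neq0$, where the modules $\dO x_n$ increase. In an extension of $N$ by $\dm$, the preimages of $x_0$ that are $a_n$ times a preimage of $x_n$ form a coset of $a_n\dm$. These cosets decrease, and a common point splits the extension. If the ideals $a_n\dm$ stabilize, a common point clearly exists. Otherwise a subsequence of the cosets interlaces with balls for the original valuation, and we use $\aleph_1$-saturation.

For a tame $\dO[\delta]$-module $N$, put $\nabla\varphi:=\delta\circ\varphi-\varphi\circ\delta$ for $\dO$-linear $\varphi\colon N\to\dO$. Call $N$ \emph{good} if $\nabla$ maps $\operatorname{Hom}_{\dO}(N,\dm)$ onto itself.

\emph{Step 2: the given $N$ is good.} By Step 1 and the snake lemma, an extension of a good module by a good module is good. Free $\dO[\delta]$-modules of finite rank are good: define $\varphi(\delta^nx)$ by recursion on $n$. Tame modules of rank $1$ over $\dO$ are good by Lemma~\ref{first}. By (F2), each nonzero $L[\delta]$-module of finite dimension has a submodule of dimension $1$. So all tame $\dO[\delta]$-modules of finite rank over $\dO$ are good.

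Let $x_1,\dots,x_k$ generate $N$. Number them so that $x_1,\dots,x_l$ is a maximal subfamily whose images in $N/\dm N$ are independent over $\dot L[\delta]$. A combination of $x_1,\dots,x_l$ over $\dO[\delta]$ with some coefficient outside $\dm[\delta]$ is then not in $\dm N$. Hence these elements generate a free module $N_0$, and $N/N_0$ is tame.

By maximality, for each $i>l$ there is a relation in $N/N_0$ of the form $P_ix_i=\sum_{j>l}G_{ij}x_j$, with $P_i\in\dO[\delta]\setminus\dm[\delta]$ and $G_{ij}\in\dm[\delta]$. These $k-l$ relations have independent reductions, so they are independent over $L[\delta]$. Thus $N/N_0$ has finite rank over $\dO$, and $N$ is good.

\emph{Step 3.} By Step 1, the given map has an $\dO$-linear lift $\varphi$, and $\nabla\varphi$ takes values in $\dm$. By Step 2, $\nabla\varphi=\nabla\psi$ for some $\dO$-linear $\psi\colon N\to\dm$. Then $\varphi-\psi$ is the desired lift.
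\end{proof}

\section{A Theorem of the Alternative}\label{s5}

\noindent
\emph{In this section $K$, $\cR$, $\Pi$ are as in Section~\ref{s3}.}

\begin{theorem}\label{alt}
If $(K,J)$ is admissible, then there is $p\in K^k$ such that $Q(p)=0$ for all $Q\in\cR$ and $\xi\cdot p>0$ for all nonzero $\xi\in\Pi$.
\end{theorem}

\noindent
The conclusion is first-order. So by Proposition~\ref{tight} we assume that $J$ is tight on $K^k$, and by (F1) it suffices to find $p$ in a closed $H$-field extension of $K$. We also assume $\Pi\ne\{0\}$.

\subsection*{Adapted coordinates}
Let $F_0$ be a spherically complete immediate $H$-field extension of $K$, by (F3).

\begin{lemma}\label{crit}
Let $A\subseteq F_0$ be a tight $\cO_{F_0}$-module. There is $f\in F_0$ such that each $u>0$ in an $H$-field extension of $F_0$ with $u^\dagger=f$ is \emph{critical} for $A$: for all $h$ there is $a\in A$ with $ha\notin A$ and $1/h\prec u/a\prec h$.
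\end{lemma}
\begin{proof}
To each pair $(a,h)$ with $a\in A$ and $ha\notin A$, attach the ball with center $a^\dagger$ and radius $h^\dagger$. By \eqref{dag}, any two of these balls meet. Let $f$ be a common point. Given $h$, take $a\in A$ with $a\log h\notin A$. Then $(u/a)^\dagger\preceq(\log h)^\dagger\prec h^\dagger$, and \eqref{dag} applies.
\end{proof}

\noindent
Apply this to the tight module $\I(F_0)$. We obtain $\gamma>0$ in an $H$-field extension of $F_0$, with $\gamma^\dagger\in F_0$. Criticality, applied to $\sqrt{\log h}$, gives \eqref{gamma}. By \eqref{nogap}, no element $g\gamma^n$ with $g\in K$ and $0\ne n\in\Z$ lies between $1/h$ and $h$ for all $h$. So $F_0(\gamma)$ is an $H$-field with value group $\Gamma\oplus\Z v\gamma$, and $\Gamma^>$ is coinitial in the positive part of this group. Hence $v\gamma$ is a gap in $F_0(\gamma)$.

By (F4) and (F1), there is an $\aleph_1$-saturated closed $H$-field $E\supseteq F_0(\gamma)$ with an element $\tau$ such that
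$$\tau'=\gamma,\qquad\tau\prec1 .$$
We use the notation of Section~\ref{s4}. Thus $\delta\tau=1$, and $\tau$ is a unit of $\dO$ by \eqref{gamma}.

Over a maximal valuation ring, every torsion-free module of finite rank is a direct sum of modules of rank $1$ \cite[Theorem~12]{Kap}. So $\cO_{F_0}J=\bigoplus_iA_i\xi_i$ for some basis $\xi_1,\dots,\xi_k$ of $F_0^k$, and each $A_i\subseteq F_0$ is tight. Take $u_i\in E^>$ critical for $A_i$, with $u_i^\dagger\in F_0$. Put
$$\eta_i:=u_i\xi_i,\qquad\Lambda:=\textstyle\bigoplus_i\dO\,\eta_i\ \subseteq\ E^k .$$
If $\cL$ is a lattice with $\cL\subseteq J\subseteq h\cL$, then criticality gives $h^{-2}\cO_E\cL\subseteq\Lambda\subseteq h^3\cO_E\cL$. After rescaling, we obtain for every $h$ a lattice $\cL$ in $K^k$ with
\begin{equation}\label{sandwich}
\cL\subseteq J\subseteq h\cL,\qquad\cO_E\cL\subseteq\Lambda\subseteq h\,\cO_E\cL .
\end{equation}

Choose a maximal subfamily of $\gamma,u_1,\dots,u_k$ that contains $\gamma$ and is multiplicatively independent modulo $K^\times\dO^\times$. Let $F$ be the real closure in $E$ of the field it generates over $F_0$. Then $F$ is a differential subfield with residue field $C$, and \emph{every infinitesimal of $F$ lies in $\dm$}. Multiplying the remaining $u_i$ by units of $\dO$, we arrange that $\eta_1,\dots,\eta_k\in F^k$. This does not change $\Lambda$.

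\subsection*{The reduced system}
Put $x_i:=\gamma^{-1}\eta_i\in E[\partial]^k$, and let
$$\mathcal M:=\textstyle\bigoplus_i\dO[\delta]x_i,\qquad\cR_0:=\mathcal M\cap E\cR .$$
Let $\dot\cR$ be the image of $\cR_0$ in $\mathcal M/\dm\mathcal M=\dot E[\delta]^k$.

In the basis $(\delta^nx_i)$, the elements of $\cR$ have coordinates in $F$. Each finite-dimensional subspace of $F\cR$ has a basis with coordinates in $\cO_F$ that contains an identity submatrix; this is obtained by pivoting on dominant entries. Hence $\dot\cR$ is spanned over $\dot E$ by the $C[\delta]$-module $\cR_C:=\dot\cR\cap C[\delta]^k$. Let $U:=\cR_C\cap C^k$ be its space of relations of order $0$.

\begin{lemma}\label{local}
Let $q\in C^k$ be orthogonal to $U$. Then there is $p\in E^k$ with $Q(p)=0$ for all $Q\in\cR$ and $x_i\cdot p-q_i\prec1$ for all $i$.
\end{lemma}
\begin{proof}
The vector $q$ defines a linear functional on the subspace $C^k/U$ of $C[\delta]^k/\cR_C$. The latter is a finitely generated $C[\delta]$-module. So it has a finite-dimensional quotient module $X$ into which $C^k/U$ embeds. Extend the functional to $\varphi\colon X\to C$.

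On a summand of $X\otimes_CC[i]$ where $\delta-c$ is nilpotent, put
$$\psi(x)\ :=\ w_c\sum_n\varphi\big((\delta-c)^nx\big)\frac{\tau^n}{n!},\qquad\text{where }\delta w_c=cw_c,\ \ w_c\sim1 .$$
Such $w_c\in L$ exists by (F2), because $c\gamma=(c\tau)'\in\I(L)$. Taking real parts gives a $C[\delta]$-linear map $\psi\colon X\to\cO_E$. Since $\tau\prec1$, we have $\psi(x)-\varphi(x)\prec1$.

Now $\psi$ induces an $\dO[\delta]$-linear map $\mathcal M/\cR_0\to\dot E$. Lift it by Proposition~\ref{lift}, and extend the lift $E$-linearly to $E[\partial]^k$. Its values at the standard basis form the required $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
Use coordinates with respect to $\eta_1,\dots,\eta_k$, with the corresponding inner product $\langle\ ,\ \rangle$ and norm $|\ |$. As $F$ is real closed and $\Pi$ is semialgebraic, the infimum
$$\mu:=\inf\big\{\operatorname{dist}(\xi+\zeta,FU):\ \xi,\zeta\in\Pi(F),\ |\xi|=1\ge|\zeta|\big\}$$
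exists in $F$.

\emph{Suppose $\mu\asymp1$.} By Carath\'eodory's theorem, each point in the convex hull of the unit vectors of $\Pi(F)$ is a sum of two elements of $\Pi(F)$, one of norm at least $1/(k+1)$. So its distance to $FU$ is at least $\mu/(k+1)$.

Project this hull orthogonally to $(FU)^\perp$, and let $q_1$ be the point of least norm in the closure of the image. Then $|q_1|\asymp1$, and $\langle\xi,q_1\rangle\ge|q_1|^2$ for all unit vectors $\xi\in\Pi(F)$. The residue $q\in C^k$ of $q_1$ is orthogonal to $U$. For some $\varepsilon\in C^>$ we have $\langle\xi,q\rangle\ge\varepsilon|\xi|$ on $\Pi(F)$, and hence on $\Pi(E)$.

Take $p$ as in Lemma~\ref{local}. For each unit vector $\xi\in\Pi(E)$ we have $\gamma^{-1}\xi\cdot p-\langle\xi,q\rangle\prec1$. Thus $\xi\cdot p>0$, as required.

\emph{Suppose $\mu\prec1$.} We derive a contradiction. Take $\xi$, $\zeta$ as in the definition of $\mu$, with $\xi+\zeta$ at infinitesimal distance from $FU$. Then $\xi\in\Lambda\setminus\dm\Lambda$. Since infinitesimals of $F$ lie in $\dm$, there is $G\in\dm\mathcal M$ with $\gamma^{-1}(\xi+\zeta)+G\in\cR_0$.

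Take $g\in K^{>C}$ such that $gG=\sum_iG_ix_i$ still has all $G_i\in\dm[\delta]$. Put $Q:=g(\xi+\zeta)+\gamma gG\in E\cR$. If $G_i=\sum_ng_{in}\delta^n$, then $(\gamma G_ix_i)^*=\eta_i\sum_n(-\delta)^ng_{in}$.

The element $\tau_1:=-1/\tau$ exceeds all constants of $E$, and $(\tau_1')^{-1}\partial=\tau^2\delta$. Since $\tau$ is a unit of $\dO$, we obtain
$$Q^*\ =\ g\xi+g\zeta+\sum_{n=0}^de_n\big((\tau_1')^{-1}\partial\big)^n,\qquad e_n\in\dm\Lambda .$$
Choose $h\prec g$ with all $he_n\in\Lambda$, and take $\cL$ as in \eqref{sandwich}. Then all $e_n$ lie in $\cO_E\cL$, while $g\xi\notin h\,\cO_E\cL$.

The existence of an identity with these properties, with $Q$ a combination of bounded order of fixed generators of $\cR$, is a first-order statement over $K$. By (F1) it holds in $K$. As $\cL\subseteq J\subseteq h\cL$, this gives a certificate for $J$, contradicting admissibility.
\end{proof}

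\section{Transfer Theorems}

\begin{proof}[Proof of Theorem A]
Let $H_0\subseteq H$ be a countable Hardy field containing the coefficients of $(*)$. Put $w:=(z,z',\dots,z^{(r)})\in\cC^N$. Start with the Hardy field generated by $H_0$, by $y$, and by the real parameters in a definition of $S$.

We form an increasing sequence of countable Hardy fields. We alternately adjoin a germ given by Proposition~\ref{critical} and pass to a countable closed $H$-field, using (H1). With the usual bookkeeping, the union $K$ has the following property. For each nonzero $K$-linear combination $f$ of $1,w_1,\dots,w_N$ and each $h$, there is $a\in K$ such that $af$ is integrable and $haf$ is not. By (F1), $K$ is a closed $H$-field.

Let $s=(s_1,\dots,s_k)$, with $s_1=1$, be a basis of the $K$-span of $1,w_1,\dots,w_N$. Write $w=Ts$ with $T$ a matrix over $K$. Put
\begin{align*}
J&:=\{\xi\in K^k:\ \xi\cdot s\text{ is integrable}\},\\
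X&:=\{q\in K^k:\ q_1=1,\ (y,Tq)\in S(K)\},\\
\Pi&:=\{\xi\in K^k:\ \xi\cdot q\ge0\text{ for all }q\in X\}.
\end{align*}
Then $J$ is tight on every line, and $X$ is convex. By the remark after (H3), $X\neq\emptyset$ and $\xi\cdot s\ge0$ for all $\xi\in\Pi$. Let $\cR$ be the module of those $Q\in K[\partial]^k$ with $Q(s)=0$ on some halfline, in the sense of distributions of finite order.

Suppose $J$ has a certificate \eqref{cert}. Let $\chi\ge0$ be a $C^\infty$-function whose support is compact and far enough to the right. Testing $Q(s)=0$ against $\chi\circ\tau$ gives
$$\int(\chi\circ\tau)\,\xi\cdot s\ \le\ \sum_{n=0}^d\ \sup|\chi^{(n)}|\int|e_n\cdot s| .$$
Let $\chi$ equal $1$ on ever longer intervals with a fixed left endpoint, keeping its first $d$ derivatives uniformly bounded. We conclude that $\xi\cdot s$ is integrable, a contradiction. So $(K,J)$ is admissible.

Take $p$ as in Theorem~\ref{alt}. Since $s_1'=0$ and $(1,0,\dots,0)\in\Pi$, the entry $p_1$ is a positive constant. Dividing by it, we arrange $p_1=1$. If $p\notin X$, then separation of convex semialgebraic sets gives a nonzero $\xi\in\Pi$ with $\xi\cdot p\le0$. Hence $p\in X$.

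The relations $(z_i^{(j)})'=z_i^{(j+1)}$ for $j<r$ give elements of $\cR$. So $Tp=(\tilde z,\tilde z',\dots,\tilde z^{(r)})$ for some $\tilde z\in K^n$. Thus $(y,\tilde z)$ solves $(*)$, $(**)$ in any d-maximal extension of $K$. By (H1), applied to $H_0(\R)$, the system has a solution in $M$.
\end{proof}

\begin{proof}[Proof of the corollaries]
One direction of Corollary~\ref{c1} is Theorem~A. For the other, the case $n=0$ shows that $H$ is existentially closed in a d-maximal extension. So $H$ is a closed $H$-field by model completeness, and it is d-maximal by (H1).

By Theorem~A, solvability is equivalent to the truth of an explicit existential sentence in a d-maximal $M\supseteq H$. The theory of $M$ is that of $\T$; it is decidable, and definable subsets of $\R^d$ are semialgebraic. See [ADH, 16.6.3, 16.6.7] and \cite[Section~12]{main}. This gives Corollaries~\ref{c2} and~\ref{c3}.

For Corollary~\ref{c4}, take an unknown $\pi(f)$ for each $f\in\cC^{<\infty}$. Any finitely many of the required conditions form a convex system over $M$, and the germs $f$ themselves solve it. By Theorem~A it has a solution in $M$. Now use compactness.
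\end{proof}

\subsection*{The necessity of convexity}

\begin{proof}[Proof of Theorem B]
As $X$ is closed and not convex, there are $a,b\in X$ whose midpoint $c$ has distance $2\varepsilon>0$ from $X$ in the maximum norm. Consider the system
$$Z\in X,\qquad W'=Z-c,\qquad-\varepsilon x\le W_i\le\varepsilon x\quad(i=1,\dots,n).$$
Join $a$ to $b$ by a semialgebraic path in $X$, reparametrized to be $C^\infty$ and constant near its ends. Let $z$ be the periodic function that rests at $a$ for time $R$, follows the path, rests at $b$ for time $R$, and returns along the path. For large $R$, its mean is at distance less than $\varepsilon$ from $c$. This yields a $C^\infty$-solution.

For a solution $(z,w)$ in a Hardy field, $z_i-c_i$ and $w_i/x$ have the same limit, which lies in $[-\varepsilon,\varepsilon]$. This contradicts $z\in X$.
\end{proof}

\noindent
Our proof uses semialgebraicity to interpret $\Pi$ in the fields $F$ and $E$. It leaves the following open.

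\begin{question}
Does Theorem~A hold for convex families definable in the real exponential field?
\end{question}

\end{document}
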